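\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gldim}{\operatorname{gl\,dim}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\col}{\colon}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\dd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
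\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{theorem}

\begin{document}

\title[Koszul syzygies and generalized Golod rings]
{Koszul syzygies, division algebras,\\ and generalized Golod rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commutative Koszul algebra over a field of any characteristic is shown to be
generalized Golod if and only if, after every extension of scalars to a division
algebra, all finite graded modules have Koszul syzygies. For algebras with
$\mathfrak m^3=0$ this happens precisely when some such extension produces an
element $x$ with $x^2=0$ and $x\mathfrak m=\mathfrak m^2$, so the sufficient
condition of Avramov, Iyengar, and \c Sega becomes necessary. The same methods give
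a dichotomy for Gorenstein local rings with $\mathfrak m^4=0$ and embedding dimension
at least $3$: either every finite module has a Koszul syzygy, or the Betti numbers of
every non-free finite module grow exponentially.
\end{abstract}

\maketitle

\section*{Introduction}

Poincar\'e series of finite modules over a local ring $(R,\fm,k)$ can be
transcendental \cite{An}, and even over a Koszul algebra they need not share a
denominator \cite{Ro}. Nevertheless, over many rings all minimal resolutions are
eventually governed by linear algebra. To make this precise, let $F$ be a minimal
free resolution of a module $M$, and let $\lin F$ be the complex over $\gr R$
obtained by keeping only the linear parts of the entries of the differentials. As in
\cite{HI}, the module $M$ is called \emph{Koszul} if $\HH_n(\lin F)=0$ for $n>0$.

Avramov, Iyengar, and \c Sega \cite{AIS} proved that every finite module has a Koszul
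syzygy when $\fm$ has a \emph{Conca generator}, that is, an element $x\ne0$ with
$x^2=0$ and $x\fm=\fm^2$. It suffices that $x$ exist after an extension of the
residue field. The Poincar\'e series $P^R_M(t)=\sum_n\beta_n(M)t^n$ then satisfy
\[
(1-et+rt^2)\,P^R_M(t)\in\BZ[t]\,, \tag{$\ast$}
\]
where $1+et+rt^2$ is the Hilbert series of $R$. Henriques and \c Sega \cite{HS}
obtained a parallel result for Gorenstein rings with $\fm^4=0$ that have an exact
zero divisor.

Both proofs construct a Golod homomorphism from a complete intersection onto $R$. In
particular, the rings are \emph{generalized Golod}: their homotopy Lie algebras become
free once finitely many degrees are removed. This kind of structure is known to imply
coherence of the algebra $\Ext_R(k,k)$, see \cite{BR}, and the existence of a common
denominator, see \cite{A1}. It is natural to ask whether it is the only reason for
such behavior. We have found no converse in the literature.

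We prove a converse by allowing the residue field to grow into a division algebra.
Let $R$ be a commutative Koszul $k$-algebra, and for a division $k$-algebra $\Delta$
set $R_\Delta=\Delta\otimes_kR$. The main result, Theorem \ref{thm:main}, is:
\begin{quote}
\emph{$R$ is generalized Golod if and only if for every $\Delta$ each finite graded
$R_\Delta$-module has a Koszul syzygy module.}
\end{quote}
There is no restriction on the characteristic of $k$ or on the dimension of $R$. The
proof uses non-commutative $\Delta$ in an essential way. It does not show that the
condition for $\Delta=k$ alone is sufficient.

In Section \ref{sec:division} we embed enveloping algebras into division algebras $D$,
following Cohn \cite{Co} and Lichtman \cite{Li}, and show that coherence forces
homology with coefficients in $D$ to vanish above degree $1$. In Section
\ref{sec:virtual} we show that this homology computes the virtual dimension of a graded
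Lie algebra. Both steps are modeled on recent results in group theory, where $L^2$-Betti
numbers and Novikov rings play the corresponding roles \cite{Ki}. The first is an analogue
of a theorem of Fisher, Linton, and S\'anchez-Peralta on coherent groups \cite{FLS}, and
the second of results on top-dimensional $L^2$-Betti numbers \cite{FS}. The passage from
Novikov rings to $L^2$-Betti numbers in \cite{Ki} relies on subgroups of finite index.
Here it is replaced by an extension of the comultiplication to $D$.

In Section \ref{sec:conca} we return to algebras with $\fm^3=0$. We prove that the
conditions of the main theorem hold if and only if a Conca generator exists in some
$R_\Delta$, and if and only if $(\ast)$ holds over every $R_\Delta$.

Section \ref{sec:gorenstein} contains an application whose statement involves neither
division algebras nor gradings. Let $R$ be Gorenstein, with $\fm^4=0$ and embedding
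dimension at least $3$. If \emph{one} non-free module has Betti numbers of
subexponential growth, then $R$ is Koszul and generalized Golod, and \emph{every}
finite module has a Koszul syzygy. An exact zero divisor provides such a module, so
this extends the results on Koszul syzygies and rationality in \cite{HS}.

\section{Koszul syzygies}
\label{sec:syzygies}

Throughout, $k$ is a field and unadorned tensor products are taken over $k$. A
division $k$-algebra contains $k$ in its center and may have infinite rank. Standard
graded algebras are commutative. Modules are left modules unless stated otherwise. A
graded ring is called \emph{coherent} if the kernel of every homogeneous map of finite
graded free modules is finitely generated.

For a standard graded algebra $R$ the ring $R_\Delta$ is noetherian, with $\Delta$ in
degree $0$. Minimal resolutions, linear parts, and Poincar\'e series of its finite
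graded modules are therefore defined just as for $\Delta=k$.

\begin{theorem}
\label{thm:main}
Let $R$ be a Koszul standard graded $k$-algebra and set $\CE=\Ext_R(k,k)$.

The following conditions are equivalent, where $\Delta$ ranges over all division
$k$-algebras and $M$ over all finite graded $R_\Delta$-modules.
\begin{enumerate}[\quad\rm(i)]
\item $R$ is generalized Golod.
\item Every $M$ has a Koszul syzygy module.
\item Every $\Ext_{R_\Delta}(M,\Delta)$ is finitely generated over
$\Ext_{R_\Delta}(\Delta,\Delta)$.
\item Every graded ring $\Delta\otimes\CE$ is coherent.
\end{enumerate}
\end{theorem}

The proof is given at the end of this section. It uses Theorems \ref{thm:division} and
\ref{thm:virtual}, whose proofs depend only on the standard facts in \ref{lie}.

\begin{chunk}
\label{lie}
By a \emph{Lie algebra} we mean a graded Lie algebra $\fg=\bigoplus_{n\ges1}\fg^n$ with
components of finite rank, equipped with a square on elements of odd degree; see
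\cite[\S10.1]{A2}. Its enveloping algebra $U\fg$ is a graded Hopf algebra, with
comultiplication given by $c(x)=x\otimes1+1\otimes x$ for $x\in\fg$.

The Poincar\'e--Birkhoff--Witt (PBW) theorem says that the ordered monomials in a
homogeneous basis of $\fg$, in which no odd element is repeated, form a basis of
$U\fg$. Thus $U\fg$ is free on either side over $U\fh$ for each subalgebra $\fh$, and
one has $k\otimes_{U\fh}U\fg=U(\fg/\fh)$ when $\fh$ is an ideal. The number
\[
\gldim U\fg=\sup\{i\mid\Tor_i^{U\fg}(k,k)\ne0\}
\]
is the projective dimension of $k$, so it does not increase on passing to subalgebras.
\end{chunk}

\begin{chunk}
\label{homotopy}
For a local or standard graded ring $R$ one has $\Ext_R(k,k)=U\pi$, where $\pi=\pi(R)$
is the \emph{homotopy Lie algebra} of $R$; see \cite[\S10.2]{A2}. The ring $R$ is
\emph{generalized Golod} if for some $s$ the Lie algebra $\pi^{\ges s}$ is free, that
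is, if $\gldim U\pi^{\ges s}\le1$; see \cite{A1}.
\end{chunk}

\begin{chunk}
\label{priddy}
Let $A$ be a standard graded $k$-algebra, $x_1,\dots,x_e$ a basis of $A_1$, and
$\xi_1,\dots,\xi_e$ the dual basis. Let $A^!$ be the tensor algebra of $A_1^*$ modulo
the relations $A_2^*\subseteq A_1^*\otimes A_1^*$. By \cite{Lo} one has $A^!=U\fg$,
where $\fg$ is the subalgebra of $\pi(A)$ generated by $\pi^1(A)$. The formulas
\[
C_i=A^!\otimes A_i^*
\quad\text{and}\quad
\dd(u\otimes\varphi)=\sum_{j=1}^eu\xi_j\otimes x_j\varphi
\]
define a complex with $\HH_0(C)=k$ and $\HH_1(C)=0$. If $A$ is Koszul, then $C$ is
acyclic and $\fg=\pi(A)$; see \cite[Ch.~2]{PP}. Conversely, if $C$ is acyclic, then
$A^!$ is Koszul, and its quadratic dual maps onto $A$ and has the same Hilbert series,
so $A$ is Koszul.

When $A$ is Koszul, $C$ is also a resolution of $k$ by finite free modules over
$U'=U\fg^{\ges2}$. The complex $k\otimes_{U'}C$ is the graded dual of the Koszul
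complex of $A$, whose homology has finite rank. Hence $\gldim U'$ is finite.
\end{chunk}

For $\Delta=k$ the next lemma goes back to Backelin and Roos \cite{BR}.

\begin{lemma}
\label{lem:coherent}
If $\gldim U\fg^{\ges s}\le1$ holds for some $s$, then $\Delta\otimes U\fg$ is coherent
for every division $k$-algebra $\Delta$.
\end{lemma}

\begin{proof}
Set $U_s=U\fg^{\ges s}$ and let $\alpha\col F\to F'$ be a homogeneous map of finite
free modules. As $\Tor_2^{U_s}(k,\Coker\alpha)=0$, the module $k\otimes_{U_s}\Ker\alpha$
embeds in $k\otimes_{U_s}F$. The latter is finite over $\Delta\otimes U(\fg/\fg^{\ges s})$,
and this ring is noetherian by the PBW theorem. Thus $k\otimes_{U_s}\Ker\alpha$ is
finitely generated. By Nakayama's Lemma, so is $\Ker\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
Set $\CE_\Delta=\Ext_{R_\Delta}(\Delta,\Delta)\cong\Delta^{\mathrm{op}}\otimes\CE$. For a
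bounded complex $X$ of finite graded $R_\Delta$-modules write $V(X)$ for the
$\CE_\Delta$-module $\Ext_{R_\Delta}(X,\Delta)$, graded by cohomological degree.

Let $F$ be a minimal resolution of $M$. The coefficient of $x_j$ in the differential of
$\lin F$ is, up to sign, dual to the action of $\xi_j$ on $V(M)$. So the $\Delta$-dual of
$\lin F$ is the complex $R^*\otimes V(M)$ that computes $\Tor^{\CE}(k,V(M))$, and
$\HH_n(\lin F)$ is dual to $\bigoplus_i\Tor_i^{\CE}(k,V(M))^{n+i}$; compare
\cite[\S5]{HI}. Consequently, $M$ has a Koszul syzygy module if and only if there is an
integer $m$ such that
\begin{equation}
\label{eq:regularity}
\Tor_i^{\CE}(k,V(M))^{j}=0\quad\text{whenever}\quad j>i+m\,.
\end{equation}

(i) $\implies$ (iv). This is Lemma \ref{lem:coherent}.

(iv) $\implies$ (ii). By induction on length, $V(X)$ is finitely presented when $\HH(X)$
has finite length. For any $X$ and $x\in R_1$, let $X'$ be the cone of multiplication by
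$x$ on $X$. As $x$ annihilates $V(X)$, the module $V(X')$ has a submodule and a quotient
that are shifts of $V(X)$. So if $V(X')$ is finitely presented, then $V(X)$ is a finitely
generated submodule of a finitely presented module, and hence is finitely presented.
The Koszul complex on $x_1,\dots,x_e$ with coefficients in $M$ has homology of finite
length, so $V(M)$ is finitely presented.

It follows that $V(M)$ has a resolution by finite free $\CE_\Delta$-modules. Set
$U'=U\pi^{\ges2}$. As $\CE$ is finite free over $U'$ and $\gldim U'$ is finite, see
\ref{priddy}, all the modules $\Tor_q^{U'}(k,V(M))$ vanish above some fixed degree $m$.
The exterior algebra $\Lambda=k\otimes_{U'}\CE$ is Koszul, so \eqref{eq:regularity} follows
from the spectral sequence
\[
\Tor_p^{\Lambda}\bigl(k,\Tor_q^{U'}(k,V(M))\bigr)\implies\Tor^{\CE}_{p+q}(k,V(M))\,.
\]

(ii) $\implies$ (iii). Apply \eqref{eq:regularity} with $i=0$.

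(iii) $\implies$ (iv). A homogeneous map $\alpha$ of finite free $\CE_\Delta$-modules is
induced by a morphism, in the derived category of graded $R_\Delta$-modules, between finite
sums of shifts of $\Delta$. A shift $X$ of its cone appears in an exact sequence
\begin{equation}
\label{eq:cone}
0\lra\Coker\alpha\lra V(X)\lra(\Ker\alpha)(1)\lra0\,.
\end{equation}
In high degrees a minimal resolution of $X$ is a shifted minimal resolution of a finite
module. Thus $V(X)$ is finitely generated, and so is $\Ker\alpha$.

(iv) $\implies$ (i). By \ref{priddy}, Theorem \ref{thm:virtual} applies to $\pi^{\ges2}$.
Choose $s\ge2$ so that the global dimension $d$ of $U_s=U\pi^{\ges s}$ is as small as
possible, and let $D_s$ be the division algebra of $\pi^{\ges s}$. Theorem
\ref{thm:virtual} gives $\Tor_d^{U_s}(D_s,k)\ne0$. The coherent ring $D_s\otimes\CE$ is free
over $D_s\otimes U_s$, so the latter is coherent as well. Theorem \ref{thm:division}(1) now
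yields $d\le1$.
\end{proof}

\section{Division algebras}
\label{sec:division}

In this section $\fg$ is a Lie algebra for which $U=U\fg$ has finite global dimension.
We attach to $\fg$ a division $k$-algebra $D\supseteq U$, see Construction
\ref{con:division}, and prove:

\begin{theorem}
\label{thm:division}
The division algebra $D$ of $\fg$ has the following properties.
\begin{enumerate}[\rm(1)]
\item If $D\otimes U$, graded by its second factor, is coherent, then
\[
\Tor_i^U(D,k)=0\quad\text{for}\quad i\ge2\,.
\]
\item If $k$ has a resolution by finite free $U$-modules, then each graded right
$U$-module $W$ of finite rank over $k$ satisfies
\[
\rank_kW\cdot\rank_D\Tor_i^U(D,k)\le\rank_k\Tor_i^U(W,k)\quad\text{for all }i\,.
\]
\end{enumerate}
\end{theorem}

\begin{chunk}
\label{weight}
The \emph{weight filtration} on the enveloping algebra of any Lie algebra is defined by
giving weight $1$ to odd elements and weight $2$ to even elements. By the PBW theorem, the
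associated graded ring $\gr U$ is a free module over the central polynomial subring
$S=\Sym(\fg^{\mathrm{even}})$. It is generated over $S$ by $\fg^{\mathrm{odd}}$, and the
square $q(\xi)$ of an element $\xi\in\fg^{\mathrm{odd}}$ lies in $\fg^{\mathrm{even}}$. In
this section homogeneity in $\gr U$ refers to weight.
\end{chunk}

The next lemma is a form of a theorem of Aubry and Lemaire \cite{AL}.

\begin{lemma}
\label{lem:domain}
For each non-zero homogeneous $a\in\gr U$ there is a homogeneous $b\in\gr U$ such that
$ab=ba$ is a non-zero element of $S$.
\end{lemma}

\begin{proof}
For some $n$ the element $a$ lies in the subalgebra $G$ generated by the odd part $\Xi$ of
$\fg^{\les n}$ and the even part $Z$ of $\fg^{\les2n}$. It is free of rank $2^r$ over
$\Sym(Z)$, where $r=\rank_k\Xi$. It suffices to prove that $G$ is a domain. Indeed, $G$ then
becomes a division ring over the field of fractions of $\Sym(Z)$, and one obtains $b$ by
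clearing denominators and taking a leading component. We may assume that $k$ is
algebraically closed.

One has $q(\xi)\ne0$ for $0\ne\xi\in\Xi$. Otherwise the component of $\xi$ of highest degree
would span a Lie subalgebra whose enveloping algebra has infinite global dimension. We can
therefore choose a basis $z_1,\dots,z_m$ of $Z$ so that the first $r$ coordinates
$q_1,\dots,q_r$ of $q$ form a regular sequence in $\Sym(\Xi^*)$. The quadratic dual of the
Koszul algebra $\Sym(\Xi^*)/(q_1,\dots,q_r)$ maps onto $G/(z_{r+1},\dots,z_m)$. Both have
Hilbert series $(1-t)^{-r}$, so they are isomorphic, and of global dimension $r$. Since the
$z_j$ form a central regular sequence, $G$ has finite global dimension.

Every finite graded $G$-module thus has a finite free resolution, so its rank over $\Sym(Z)$
is a multiple of $2^r$. If $g\in G$ is homogeneous and non-zero, then $Gg$ has positive rank,
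hence rank $2^r$. The left annihilator of $g$ then has rank $0$, so it vanishes.
\end{proof}

We use algebraic microlocalization in the following form; see \cite{vdE} or \cite{AVV}.

\begin{chunk}
\label{micro}
Let $B$ be a ring with an exhaustive filtration $F_0B\subseteq F_1B\subseteq\cdots$, and let
$f\in\gr B$ be a homogeneous central non-zero-divisor. There is a separated and complete
$\BZ$-filtered ring $B_f$, and a filtered homomorphism $B\to B_f$, such that:
\begin{enumerate}[\quad\rm(a)]
\item $\gr B_f=(\gr B)[f^{-1}]$; in particular, $B\to B_f$ is injective.
\item If $\varphi\col B\to B'$ is a filtered homomorphism to a separated and complete
$\BZ$-filtered ring, and $(\gr\varphi)(f)$ is a unit, then $\varphi$ extends uniquely to a
filtered homomorphism $B_f\to B'$.
\end{enumerate}
\end{chunk}

\begin{construction}
\label{con:division}
Let $f$ range over the non-zero homogeneous elements of $S$. The maps $U_f\to U_{fg}$ given by
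\ref{micro}(b) are injective by \ref{micro}(a). Set
\[
D=\bigcup_fU_f\,.
\]
By Lemma \ref{lem:domain}, the leading form of a non-zero element of $U_f$ is a unit in some
$\gr U_{fg}$. The element is then invertible in the complete ring $U_{fg}$, so $D$ is a
division algebra.

Property \ref{micro}(b) lets us extend three structures. First, the automorphism
$\sigma(u)=(-1)^{|u|}u$ of $U$ extends to an involution of each $U_f$, and hence of $D$.

Second, a derivation $\delta$ of $U$ that preserves the filtration extends to each $U_f$: apply
\ref{micro}(b) to the map $u\mapsto u+\delta(u)\tau$ from $U$ to $U_f[\tau]/(\tau^2)$.

Third, let $T$ be the space $D\otimes U$, graded by its second factor, with the product
\[
(a\otimes u)(b\otimes v)=a\,\sigma^{|u|}(b)\otimes uv\,,
\]
and set $\wh T=\prod_{n\ges0}T^n$. The comultiplication is a ring homomorphism $c\col U\to T$.
For each $n$, filter the subring $U_f\otimes(U/U^{\ges n})$ of $T/T^{\ges n}$ by its first factor;
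it is complete. The map to it induced by $c$ is filtered, and on associated graded rings it
sends $f$ to the unit $f\otimes1$. So it extends to $U_f$. By uniqueness the extensions are
compatible as $f$ and $n$ vary, and they define a ring homomorphism
\begin{equation}
\label{eq:coaction}
\wh c\col D\lra\wh T\quad\text{extending}\quad c\,.
\end{equation}
\end{construction}

\begin{proof}[Proof of Theorem \emph{\ref{thm:division}}]
(1) On a graded $T$-module $N$, let $b\in D$ act on $N^n$ as $\sigma^n(b)$. The new action commutes
with that of $U$. This identifies graded $T$-modules with graded $(D\otimes U)$-modules and
preserves finite free modules, so $T$ is coherent.

Let $P$ be the product, in the category of graded right $T$-modules, of the shifts $T(j)$ for
$j\in\BZ$. It is flat by the graded form of Chase's theorem \cite{Ch}, according to which products
of flat right modules over a left coherent ring are flat. Each component $P^m$ is a copy of $\wh T$,
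and the identity maps $P^m\to P^{m+1}$ define a $T$-linear map $\tau$. Adding up components gives an
exact sequence of ungraded right $T$-modules
\[
0\lra P\xrightarrow{\ 1-\tau\ }P\lra\wh T\lra0\,.
\]
Thus $\wh T$ has flat dimension at most $1$ over $T$.

View $T$ as a right $U$-module through $c$. It is free: the map $D\otimes U\to T$ sending $a\otimes u$
to $(a\otimes1)c(u)$ is right $U$-linear, and is bijective because $c(u)-1\otimes u$ lies in $T^{<|u|}$.
This gives the first isomorphism in the chain
\[
\Tor_i^T(\wh T,T\otimes_Uk)\cong\Tor_i^U(\wh T,k)\cong\wh T\otimes_D\Tor_i^U(D,k)\,.
\]
The second one holds because \eqref{eq:coaction} turns $\wh T$ into a right vector space over $D$,
compatibly with the action of $U$. For $i\ge2$ the first module is zero, hence so is $\Tor_i^U(D,k)$.

(2) The formula $(a\otimes w)(b\otimes u)=a\,\sigma^{|w|}(b)\otimes wu$ makes $D\otimes W$ a right
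$T$-module, annihilated by $T^{\ges n}$ for large $n$. Through \eqref{eq:coaction} it becomes a
$D$-bimodule. Let $C$ be a minimal free resolution of $k$ over $U$. We get
\[
\HH_i\bigl((D\otimes W)\otimes_UC\bigr)\cong(D\otimes W)\otimes_D\Tor_i^U(D,k)\,,
\]
and the rank of this left $D$-module is the left-hand side of the desired inequality.

On the other hand, one has $(D\otimes W)\otimes_UC=D\otimes_UG$ with $G=(U\otimes W)\otimes_UC$. This $G$
is a complex of finite graded free $U$-modules with $k\otimes_UG=W\otimes_UC$. It is therefore homotopy
equivalent to a complex whose $i$th module is free of rank $\rank_k\Tor_i^U(W,k)$.
\end{proof}

\section{Virtual dimension}
\label{sec:virtual}

Here $\fg$ is a Lie algebra such that $k$ has a finite resolution $C$ by finite free modules over $U=U\fg$.
Set $U_s=U\fg^{\ges s}$, and let $D_s$ be the division algebra of $\fg^{\ges s}$. The integers $\gldim U_s$ do
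not increase with $s$; we call their eventual value the \emph{virtual dimension} of $\fg$.

\begin{theorem}
\label{thm:virtual}
If $d$ is the virtual dimension of $\fg$ and $\gldim U_s=d$, then
\[
\Tor_d^{U_s}(D_s,k)\ne0\,.
\]
\end{theorem}

The modules in $C$ usually have infinite rank over $U_s$, so splitting $C$ over $D_s$ might require infinitely
many denominators. The following generic freeness result shows that one is enough.

\begin{lemma}
\label{lem:generic}
For each finite $U$-module $Z$ there is a non-zero homogeneous element $f$ of
$\Sym((\fg^{\ges s})^{\mathrm{even}})$ such that $B\otimes_{U_s}Z$ is free over $B=(U_s)_f$.
\end{lemma}

\begin{proof}
Write $Z=F/Y$ with $F$ finite free over $U$, and let $v_1,\dots,v_m$ be a homogeneous basis of the even part of
$\fg^{<s}$. By the PBW theorem, $F$ has a basis over $U_s$ of the form $v^\alpha e_j$, where
$\alpha\in\mathbb N^m$ and $j$ ranges over a finite set. We call these elements monomials, and order them first by
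$|\alpha|$, then lexicographically by $\alpha$, and then by $j$. The brackets $[v_i,v_l]$ are even, and $U_s$ is stable
under $[v_i,-]$, so one has
\begin{equation}
\label{eq:leading}
v_i\,v^\alpha e_j\in v^{\alpha+\epsilon_i}e_j+\sum_{|\gamma|\les|\alpha|}U_s\,v^\gamma e_j\,,
\end{equation}
where $\epsilon_i$ is the $i$th unit vector.

Let $L$ be the set of leading monomials of the non-zero elements in the subspace $D_sY$ of $D_s\otimes_{U_s}F$. By
Dickson's Lemma, $L$ has finitely many elements that are minimal for divisibility. For each one, choose an element of
$D_sY$ having it as leading monomial, with coefficient $1$. Choose $f$ so that all these elements lie in $BY$.

The derivation $[v_i,-]$ of $U_s$ preserves the weight filtration, so it extends to a derivation $\delta_i$ of $B$; see
Construction \ref{con:division}. The formula
\[
b\otimes y\longmapsto\delta_i(b)\otimes y+b\otimes v_iy
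\]
defines an additive operator on $B\otimes_{U_s}F$ that preserves $BY$. By \eqref{eq:leading}, it takes an element with
leading term $v^\alpha e_j$ to one with leading term $v^{\alpha+\epsilon_i}e_j$. So every monomial in $L$ is the leading
term, with coefficient $1$, of an element of $BY$. As the monomials are well ordered, those outside $L$ span
$B\otimes_{U_s}Z$. They are linearly independent, since this is true even in $D_s\otimes_{U_s}Z$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:virtual}}]
For $d=0$ one has $U_s=k=D_s$, so assume $d\ge1$. Set $\Omega_i=\Coker(\dd^C_{i+1})$. For each right $U_s$-module $X$,
the module $\Tor_d^{U_s}(X,k)$ is the kernel of the natural map
\[
\iota_X\col X\otimes_{U_s}\Omega_d\lra X\otimes_{U_s}C_{d-1}\,.
\]
The $U_s$-module $\Omega_d$ is projective. Hence if $\iota_X$ is injective, then so is $\iota_{X'}$ for each submodule
$X'$ of $X$.

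Suppose that $\iota_{D_s}$ is injective. Choose $f$ and $B$ by applying Lemma \ref{lem:generic} to $\Omega_{d-1}$. The map
$\iota_B$ is injective and has a free cokernel, so it is split.

Take $s'>s$ so large that $f$ involves only elements of degree less than $s'$, and set
$\ov U=U(\fg^{\ges s}/\fg^{\ges s'})$. By \ref{weight}, the image of $f$ in $\gr\ov U$ is a central non-zero-divisor, so
\ref{micro} yields a homomorphism $B\to\ov U_f$ that extends $U_s\to\ov U$. Split injections survive base change, so
$\iota_{\ov U_f}$ is injective. Since $\ov U$ is a submodule of $\ov U_f$, we obtain
\[
\Tor_d^{U_{s'}}(k,k)\cong\Tor_d^{U_s}(\ov U,k)=0\,.
\]
Thus $\gldim U_{s'}<d$, which contradicts the definition of $d$.
\end{proof}

\section{Conca generators}
\label{sec:conca}

For commutative $\Delta$, condition (i) below implies (iii) and (iv) over $R$ itself by the main theorem of \cite{AIS}.
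Once division algebras are admitted, the implications can be reversed.

\begin{theorem}
\label{thm:conca}
Let $R$ be a standard graded $k$-algebra with Hilbert series $1+et+rt^2$, where $e\ge1$. The following conditions are
equivalent.
\begin{enumerate}[\quad\rm(i)]
\item For some division $k$-algebra $\Delta$ there is an element $x\in\Delta\otimes R_1$ with
\[
x\ne0=x^2\quad\text{and}\quad x(\Delta\otimes R_1)=\Delta\otimes R_2\,.
\]
\item $R$ is Koszul and generalized Golod.
\item $R$ is Koszul, and for every $\Delta$ each finite graded $R_\Delta$-module has a Koszul syzygy module.
\item $R$ is Koszul, and for every $\Delta$ each finite graded $R_\Delta$-module $M$ satisfies
$(1-et+rt^2)P^{R_\Delta}_M(t)\in\BZ[t]$.
\end{enumerate}
\end{theorem}

We derive (ii) from an approximate version of (i), which is also used in the next section.

\begin{chunk}
\label{almost}
Let $A$ be a standard graded algebra, and let $U=A^!=U\fg$ and $C$ be as in \ref{priddy}. We say that $A$ is
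\emph{almost exact} if for every $\eps>0$ there are a division $k$-algebra $\Delta$ and a non-zero graded
$\Delta$-$U$-bimodule $W$, of finite rank over $\Delta$, with
\begin{equation}
\label{eq:almost}
\rank_\Delta\HH_2(W\otimes_UC)\le\eps\cdot\rank_\Delta W\,.
\end{equation}
Set $\ov U_s=U(\fg/\fg^{\ges s})$. Let $u_s(t)$ be its Hilbert series, and $h_s(t)$ that of $\HH_2(\ov U_s\otimes_UC)$,
graded as a subquotient of $\ov U_s\otimes A_2^*$ by the first factor. Both series converge for $|t|<1$. Set
\[
\mu_s=\limsup_{t\to1^-}\,h_s(t)/u_s(t)\,.
\]
\end{chunk}

\begin{lemma}
\label{lem:almost}
If $A$ is almost exact, then $\lim_{s\to\infty}\mu_s=0$, and for each $\eps>0$ the inequality \eqref{eq:almost} can be
achieved with $\Delta=k$.
\end{lemma}

\begin{proof}
Let $W$ satisfy \eqref{eq:almost}. For all large $s$ it is a right $\ov U_s$-module. Let $\ov U_s$ act on $W\otimes\ov U_s$
through the comultiplication. The $\Delta$-linear bijection $w\otimes u\mapsto(w\otimes1)c(u)$ shows that this module is
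isomorphic to the one in which $\ov U_s$ acts on the second factor only. On the other hand, the submodules
$W\otimes\ov U{}_s^{\ges j}$ filter it, with sums of shifts of $W$ as subquotients. Comparing Hilbert series over $\Delta$, we
get the coefficient-wise inequality
\[
H_W(t)\,h_s(t)\preccurlyeq H_{\HH_2(W\otimes_UC)}(t)\,u_s(t)\,.
\]
Letting $t$ tend to $1$ yields $\mu_s\le\eps$.

Fix such an $s$, and write $h_s(t)=\sum_jh^jt^j$ and $u_s(t)=\sum_ju^jt^j$. Set $a=\rank_kA_2$ and
$W_n=\ov U_s/\ov U{}_s^{>n}$. The rank of $\HH_2(W_n\otimes_UC)$ is at most $\sum_{j<n}h^j+au^n$. Suppose it exceeds
$2\eps\rank_kW_n$ for every $n\ge0$. Multiplying by $(1-t)t^n$ and adding up gives
\[
t\,h_s(t)+a(1-t)\,u_s(t)\ge2\eps\,u_s(t)\quad\text{for}\quad0<t<1\,.
\]
This contradicts $\mu_s\le\eps$, so some $W_n$ satisfies \eqref{eq:almost} with $2\eps$ in place of $\eps$.
\end{proof}

\begin{proposition}
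\label{prop:almost}
Assume either that $A_3=0$, or that $A$ is Gorenstein with Hilbert series $1+et+et^2+t^3$ and $e\ge3$.

If $A$ is almost exact, then it is Koszul and generalized Golod.
\end{proposition}

\begin{proof}
We first set up common notation for the two cases. In the Gorenstein case we may identify $C_3$ with $U$ and $C_2$ with $U^e$
so that $\dd(1)=(\xi_1,\dots,\xi_e)$. From $\rank_kU^2=e^2-e$ we get $\rank_k\fg^2=\binom e2\ge2$. Choose linearly independent
elements $y_1,y_2$ in $\fg^2$, write $y_l=\sum_j\xi_jb_{jl}$ with $b_{jl}$ of degree $1$, and define
\[
\varphi\col C_2\lra U^{e+2}
\quad\text{by}\quad
\varphi(z)=\Bigl(z,\ \sum_jz_jb_{j1},\ \sum_jz_jb_{j2}\Bigr)\,.
\]
This is a split injection, homogeneous once the last two summands are shifted. It takes $\dd(C_3)$ to $Uy$, where
$y=(\xi_1,\dots,\xi_e,y_1,y_2)$. When $A_3=0$, let $\varphi$ be the identity of $C_2$ and set $y=0$. In both cases let $N$ be the
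rank of the target of $\varphi$.

\emph{The algebra $A$ is Koszul.} Filter $U$ by the length of products of elements of $\fg$. The associated graded ring is the
free strictly graded-commutative algebra $G$ on $\fg$. In particular, $y_1$ is a non-zero-divisor, so $\HH_3(C)=0$. By \ref{priddy}
it remains to prove $\HH_2(C)=0$.

Suppose $z\in C_2$ is a homogeneous cycle that is not a boundary. Choose it within its homology class so that $\varphi(z)$ has the
least possible filtration degree. The leading form $\zeta\in G^N$ of $\varphi(z)$ is then not in $Gy$. Take $s_0>2$ larger than the
degrees of the entries of $\varphi(z)$. Let $G_0\subseteq G$ be the subalgebra generated by $\fg^{<s_0}$, and $Q$ the polynomial
subring generated by the even part of $\fg^{<s_0}$.

The $Q$-module $G_0^N/G_0y$ is torsion-free. This is clear for $y=0$. Otherwise, assume $pv=gy$ with $0\ne p\in Q$, $v\in G_0^N$, and
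$g\in G_0$. In the free $Q$-module $G_0$ the element $p$ divides $gy_1$ and $gy_2$. As $y_1$ and $y_2$ are coprime, $p$ divides $g$, so
$v$ is in $G_0y$.

It follows that the non-zero module $J=(G_0\zeta+G_0y)/G_0y$ has positive rank over $Q$. For $s\ge s_0$ let $\ov G$ be the associated
graded ring of $\ov U_s$; it is free over $G_0$. The leading forms of the images under $\varphi$ of the cycles of $\ov U_s\otimes_UC$ in
degree $2$ include $\ov G\zeta+\ov Gy$. Those of the boundaries form exactly $\ov Gy$, because $y=0$ or $y_1$ is a non-zero-divisor in
$\ov G$. Hence
\[
h_s(t)\succcurlyeq H_J(t)\,\frac{u_s(t)}{H_{G_0}(t)}\,,
\quad\text{and so}\quad
\mu_s\ge\frac{\rank_QJ}{\rank_QG_0}>0
\]
for all $s\ge s_0$. This contradicts Lemma \ref{lem:almost}.

\emph{The algebra $A$ is generalized Golod.} We now know that $\fg=\pi(A)$ and that $C$ is a resolution of $k$ of length at most $3$. Let $D$
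be the division algebra of $\fg$. Lemma \ref{lem:almost} and Theorem \ref{thm:division}(2) give $\Tor_2^U(D,k)=0$.

Suppose that the virtual dimension $d$ of $\fg$ is at least $2$, and choose $s$ with $\gldim U_s=d$. By \ref{micro}(b) there are compatible
maps $(U_s)_f\to U_f$, so $D_s$ is a subalgebra of $D$. The PBW monomials $w$ in a basis of $\fg^{<s}$ are linearly independent over $D_s$, since
their leading forms are a basis of $\gr U_f$ over $\gr(U_s)_f$. The right $U$-submodule $E=D_sU$ of $D$ is therefore isomorphic to
$D_s\otimes_{U_s}U$. Theorem \ref{thm:virtual} yields
\begin{equation}
\label{eq:nonzero}
\Tor_d^U(E,k)\cong\Tor_d^{U_s}(D_s,k)\ne0\,.
\end{equation}

Pick a non-zero homogeneous element $g\in\fg^{\ges s}$. As $\fg^{\ges s}$ is an ideal, $wg$ is a left $U_s$-linear combination of submonomials of $w$.
Right multiplication by $g$ is thus an injective endomorphism of the finite-dimensional $D_s$-space spanned by the monomials of length at most $n$,
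for each $n$. This gives $Eg=E$, so $g$ annihilates no non-zero element of $D/E$. The same is evidently true of $E$.

For each right $U$-module $X$, the module $\Tor_3^U(X,k)$ is zero when $A_3=0$, and consists of the elements of $X$ annihilated by $\fg$ otherwise.
So $\Tor_3^U(E,k)$ and $\Tor_3^U(D/E,k)$ vanish. The exact sequence
\[
\Tor_3^U(D/E,k)\lra\Tor_2^U(E,k)\lra\Tor_2^U(D,k)
\]
then shows that $\Tor_2^U(E,k)$ vanishes as well. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:conca}}]
We use the notation of \ref{priddy}, with $A=R$ and $U=R^!$. An element $x=\sum_ja_j\otimes x_j$ of $\Delta\otimes R_1$ satisfies $x^2=0$ if and only if
$\xi_j\mapsto a_j$ defines a homomorphism $U\to\Delta$. In that case the $\Delta$-dual of $\Delta\otimes_UC$ is the complex
\begin{equation}
\label{eq:dual}
0\lra\Delta\xrightarrow{\ x\cdot\ }\Delta\otimes R_1\xrightarrow{\ x\cdot\ }\Delta\otimes R_2\lra\cdots
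\end{equation}
Thus $x(\Delta\otimes R_1)=\Delta\otimes R_2$ holds if and only if $\HH_2(\Delta\otimes_UC)=0$.

(i) $\implies$ (ii). Let $\xi_j$ act on $W=\Delta[\tau]/(\tau^n)$ as right multiplication by $a_j\tau$. Then $\HH_2(W\otimes_UC)$ is concentrated in degree
$n-1$, so its rank is at most $r$. Hence $R$ is almost exact, and Proposition \ref{prop:almost} applies.

(ii) $\implies$ (i). Here $\gldim U\le2$. Let $D$ be the division algebra of $\pi(R)$. Lemma \ref{lem:coherent} and Theorem \ref{thm:division}(1) give
$\HH_2(D\otimes_UC)=0$, so $x=\sum_j\xi_j\otimes x_j$ has the required properties.

(ii) $\iff$ (iii). This is part of Theorem \ref{thm:main}.

(iii) $\implies$ (iv). By the proof of Theorem \ref{thm:main}, the module $V(M)$ has a resolution by finite free $\CE_\Delta$-modules. It can be taken to have
length at most $2$, and $\CE_\Delta$ has Hilbert series $(1-et+rt^2)^{-1}$.

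(iv) $\implies$ (ii). We verify condition (iv) of Theorem \ref{thm:main}. Let $\alpha$ and $X$ be as in \eqref{eq:cone}. As $\gldim\CE\le2$, the module $\Ker\alpha$
is free; let $g(t)$ be the generating series of a homogeneous basis. The Hilbert series of $\Ker\alpha$ and of $\Coker\alpha$ differ by that of two finite free
modules. So \eqref{eq:cone} shows that $(1-et+rt^2)H_{V(X)}(t)$ and $(1+t^{-1})g(t)$ differ by a Laurent polynomial. The first series is a Laurent polynomial by
hypothesis. Since $g(t)$ has non-negative coefficients, $\Ker\alpha$ has a finite basis.
\end{proof}

\section{Gorenstein rings}
\label{sec:gorenstein}

In this section $(R,\fm,k)$ is a commutative noetherian local ring, which need not be graded or contain a field. We say that a finite module $M$ has
\emph{subexponential growth} if $\limsup_n\beta_n(M)^{1/n}\le1$.

\begin{theorem}
\label{thm:gorenstein}
Let $R$ be a Gorenstein local ring with $\fm^4=0$ and $e=\rank_k(\fm/\fm^2)\ge3$.

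If some non-free finite $R$-module has subexponential growth, then the following hold.
\begin{enumerate}[\rm(1)]
\item $R$ is Koszul and generalized Golod, with Hilbert series $1+et+et^2+t^3$.
\item Every finite $R$-module $M$ has a Koszul syzygy module, and
\[
(1-et+et^2-t^3)\,P^R_M(t)\in\BZ[t]\,.
\]
\item When $e\ge4$, the Betti numbers of every module of subexponential growth are eventually constant.
\end{enumerate}
\end{theorem}

Part (3) may be contrasted with the examples of Lyle \cite{Ly}, which show that over general local rings Betti numbers of modules of finite complexity need not be
eventually non-decreasing.

The module in the hypothesis is used only through the next lemma.

\begin{lemma}
\label{lem:graded}
Under the hypotheses of the theorem, $A=\gr R$ is an almost exact Gorenstein algebra with Hilbert series $1+et+et^2+t^3$.
\end{lemma}

\begin{proof}
Set $f=\rank_kA_2$. If $\fm^3=0$, then $f\le1$. If $\fm^3\ne0$, then $\fm^3$ is the socle of $R$. In that case Matlis duality shows that $N=(0:\fm^2)/\fm^2$ has codimension
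$f$ in $A_1$. Moreover, one has $NA_1=0$, and the pairing $(A_1/N)\times A_2\to A_3\cong k$ is perfect. Let $\Xi\subseteq A_1^*$ be the annihilator of $N$.

Choose a non-zero quadric $q\in\Sym^2(A_1)$ that maps to $0$ in $A_2$, and $\xi\in A_1^*$ with $q(\xi)\ne0$. When $f\ge2$ one has $\binom{f+1}2>f$, so we can and do take $q$ in
the symmetric square of a complement of $N$, and $\xi$ in $\Xi$.

Let $x_1,\dots,x_e$ minimally generate $\fm$, and let $K$ be the Koszul complex on them, with basis $v_1,\dots,v_e$ in degree $1$. The quadric $q$ lifts to a relation
$\sum_jy_jx_j=0$ with $y_j\in\fm$. Let $Y$ be the complex obtained from $K$ by adjoining a divided power variable $w$ of degree $2$ with $\dd(w)=\sum_jy_jv_j$.

For a minimal complex $P$ of free $R$-modules one has $\lin P=A\otimes W$ with $W=k\otimes_RP$. Its differential has the form $\sum_jx_j\otimes\xi_j$, and the operators $\xi_j$ make
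$W$ a graded $A^!$-module. On $k\otimes_RY$ one has $\xi^2=q(\xi)\,\dd/\dd w$, so the kernel of $\xi$ on this space has rank at most $2^e$.

Fix $\eps$ with $0<\eps<1/3$. Let $F$ be a minimal resolution of a non-free module of subexponential growth, with Betti numbers $\beta_i$. The sums $\beta_0+\dots+\beta_n$ tend to infinity
subexponentially, so there is an $n$ with
\[
\operatorname{length}(R)\,(\beta_0+\beta_n)\le\eps\,(\beta_0+\dots+\beta_n)\,.
\]
Choose $m$ with $2^e\le\eps\rank_RY_{\les m}$, and set
\[
P=F_{\les n}\otimes_RY_{\les m}\quad\text{and}\quad W=k\otimes_RP\,.
\]
The complex $F_{\les n}$ has homology only in degrees $0$ and $n$. Filtering $P$ by the degree in $Y$ shows that $\HH(P)$ has length at most $\eps\rank_kW$. Filtering $W$ by the degree in $F$ shows
that the kernel of $\xi$ on $W$, and hence also its cokernel, has rank at most $\eps\rank_kW$.

Let $h^i\cdot\rank_kW$ be the rank of the homology of $A\otimes W$ at $A_i\otimes W$. In the spectral sequence of the $\fm$-adic filtration of $P$, the differentials after the linear one raise the degree
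in $A$ by at least $2$. Together with the bounds above, this yields
\begin{equation}
\label{eq:bounds}
h^0\le\eps\,,\qquad h^2\le h^0+\eps\,,\qquad h^1\le h^3+\eps\,.
\end{equation}

If $\fm^3=0$, then $h^3=0$ and $h^1\ge e-2\ge1$, contradicting \eqref{eq:bounds}.

Suppose $\fm^3\ne0$ and $f=1$, and let $\eta$ span $\Xi$. The image of $A_1\otimes W$ is then $A_2\otimes\eta W$, and one has $\eta^2=0$ in $A^!$. So this image has rank at most $\frac12\rank_kW$. Hence
$h^1\ge e-\frac32\ge\frac32$, while $h^3\le1$. This again contradicts \eqref{eq:bounds}.

Thus $f\ge2$. The homology at $A_3\otimes W$ is $W/\Xi W$, and $\xi$ lies in $\Xi$, so $h^3\le\eps$. From \eqref{eq:bounds} we get $h^1,h^2\le2\eps$, and then
\[
|f-e|=|h^0-h^1+h^2-h^3|\le3\eps<1\,.
\]
Therefore $f=e$ and $N=0$, so $A$ is Gorenstein. Finally, the right module $W^*$ satisfies $W^*\otimes_{A^!}C\cong(A\otimes W)^*$, so $\HH_2(W^*\otimes_{A^!}C)$ has rank at most $2\eps\rank_kW^*$. Since $\eps$ can be
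arbitrarily small, $A$ is almost exact.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:gorenstein}}]
(1) By Lemma \ref{lem:graded} and Proposition \ref{prop:almost}, the algebra $A=\gr R$ is Koszul and generalized Golod. So $R$ is Koszul and $P^R_k(t)=P^A_k(t)$; see \cite[(1.5)]{HI}. The algebra $\CE=\Ext_R(k,k)$ is then
generated in degree $1$, see \cite[(7.5)]{Se}, and its generators satisfy the relations of $A^!$, see \cite[Thm.~4]{Sj}. The resulting surjection $A^!\to\CE$ is bijective by a count of ranks. It maps $\pi(A)$ into $\pi(R)$,
hence onto $\pi(R)$ by the PBW theorem. Thus $R$ is generalized Golod.

(2) The algebra $\CE$ has global dimension $3$, and is coherent by Lemma \ref{lem:coherent}. By induction on the length of $M$, the $\CE$-module $\Ext_R(M,k)$ is finitely presented, so it has a finite resolution by finite free
modules. This gives the formula for $P^R_M(t)$. It also shows that $\Ext_R(M,k)$ has finite regularity, so $M$ has a Koszul syzygy module by \cite[(5.4)]{HI}.

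(3) The denominator in (2) equals $(1-t)(1-(e-1)t+t^2)$. For $e\ge4$ the quadratic factor is irreducible over $\mathbb Q$ and has a root in $(0,1)$. If $P^R_M(t)$ converges for $|t|<1$, then that factor cancels, and
$(1-t)P^R_M(t)$ is a polynomial.
\end{proof}

\begin{remark}
For graded rings the theorem has a converse in the style of Theorem \ref{thm:conca}. Let $R$ be a Koszul, generalized Golod algebra with Hilbert series $1+et+et^2+t^3$, and let $D$ be the division algebra of $\pi(R)$. The complex
$D\otimes_{\CE}C$ is exact in degrees at least $2$, by Lemma \ref{lem:coherent} and Theorem \ref{thm:division}(1). It is also exact in degree $0$, and its Euler characteristic is $0$, so it is exact. In view of \eqref{eq:dual}, the element
$x=\sum_j\xi_j\otimes x_j$ of $R_D$ has right annihilator $xR_D$. So $R$ acquires an exact zero divisor over $D$, and with it a module with constant Betti numbers.
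\end{remark}

\end{document}
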